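# A Short Proof of Screening Consistency for High-Dimensional Convex Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Chen and Lafferty showed that a sparse convex additive fit, followed by concave fits to the residuals, screens variables consistently in high-dimensional convex regression. Their proof uses a primal-dual witness, concentration for sampling without replacement, and bracketing entropy. We replace all three by one covariance inequality, which follows from Hoeffding's inequality because the sublevel sets of a univariate convex function are intervals. False positives and false negatives are then excluded by direct comparisons of the objective. The argument also lowers the required signal from order $s^{5/2}n^{-2/5}\log(np)$ to order $s^2\sqrt{\log(np)/n}$.

## 1. Introduction

A convex regression function of $p$ variables may depend on only a few of them. Xu, Chen and Lafferty (2016), henceforth XCL, proposed a two-stage procedure for finding these variables. The additive convex (AC) stage fits a sum of univariate convex functions under an $\ell_\infty/\ell_1$ penalty. The decoupled concave (DC) stage fits a concave function to the residual in each coordinate that the first stage discarded. Their main theorem says that, with high probability, AC/DC selects the same variables as its population counterpart. The regression function need not be additive.

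The proof in XCL has two separate parts. For false positives, it rewrites the problem in terms of second differences and builds an explicit dual certificate in the manner of Wainwright (2009). It then shows that all solutions share the resulting zeros, and verifies the certificate with the inequality of Serfling (1974). For false negatives, it bounds two empirical processes using the bracketing numbers of Kim and Samworth (2016). We know of no other proof. Our comparisons and theorem numbers refer to the arXiv version of XCL.

In this paper both parts follow from one estimate. Up to a constant and a sign, a bounded convex or concave function is a mixture of indicators of intervals, with total weight equal to its oscillation. Sample covariances of such functions are therefore uniformly accurate as soon as those of indicators are. It follows that deleting the irrelevant components of a fit lowers the objective, and that the fit is nearly optimal in the population. The only probabilistic tool is Hoeffding's inequality with a union bound.

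The ingredients have precedents. Reducing covariances to indicators goes back to Hoeffding (1940). Fang and Meinshausen (2012) expand additive components in step functions. Closest to our argument, Petersen, Witten and Simon (2016) use such an expansion to obtain a $\sqrt{\log(np)/n}$ prediction bound under a total variation penalty. The partial sums in XCL's certificate are step functions in dual form. Proving sparsity by comparing a fit with its truncation is familiar from Fan and Li (2001). Our risk comparison is the persistence argument of Greenshtein and Ritov (2004), applied to additive models by Ravikumar et al. (2009). Our contribution is to show that these elementary devices suffice for exact recovery by AC/DC.

Section 2 states the results, and Section 3 treats the population problem. Section 4 contains the new finite sample proof. The Supplement translates its conclusion into the form printed in XCL.

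## 2. Overview of Results

We observe $n\ge2$ independent copies of $(X,Y)$, where $Y=f_0(X)+W$ and $X$ has a positive density on $[0,1]^p$. Any other cube reduces to this one by rescaling.

We write $\langle U,V\rangle$ for covariance and $\|U\|^2$ for variance. The sample versions of these and of $\mathbb E$ carry a subscript $n$. With the intercept optimized out, the risks are
$$R(f)=\|Y-f\|^2,\qquad R_n(f)=\|Y-f\|_n^2 .$$
Data-dependent functions are held fixed in population expectations. An additive function $f=\sum_kf_k(x_k)$ is *supported on* a set if its other components vanish.

### 2.1 Faithful screening

As in XCL, let $f^*=\sum_kf_k^*$ minimize $R$ over additive functions with convex, mean-zero components. Let $g_k^*$ minimize $R(f^*+g)$ over concave, mean-zero $g(x_k)$. Set
$$S=\{k: f_k^*\ne0\text{ or }g_k^*\neq0\},\qquad s=|S|\ge1 .$$
Since $f^*$ is a projection onto a convex cone, every additive convex $f$ satisfies
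$$\langle Y-f^*,f\rangle\le0,\qquad \|f-f^*\|^2\le R(f)-R(f^*). \tag{2.1}$$

The population theorems of XCL say that $S$ contains every relevant variable. The finite sample proof does not use this fact. We include it for completeness, without assuming that $f_0$ is differentiable.

**Theorem 1.** *Let $f_0$ be continuous and convex, and let $X$ have a continuous positive density on $[0,1]^p$. Suppose the conditional density $q(y\mid t)$ of $X_{-k}$ given $X_k=t$ has a bounded second $t$-derivative, and that its first two $t$-derivatives vanish at $t=0,1$ (boundary flatness). If $k\notin S$, then $f_0$ does not depend on $x_k$. The same holds if the $k$th component of the unconstrained additive projection of $f_0$ vanishes.*

### 2.2 Finite sample analysis

The assumptions of XCL are as follows.

- **A1.** $X_S$ and $X_{S^c}$ are independent.
- **A2.** $f_0$ is convex and twice differentiable.
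- **A3.** $\|f_0\|_\infty\le sB$, and $\|f_k^*\|_\infty\le B$ for all $k$.
- **A4.** $W$ is independent of $X$, and $\mathbb Ee^{tW}\le e^{\sigma^2t^2/2}$ for all $t$, where $\sigma>0$.

The two stages are
$$\hat f\in\arg\min_f\Big\{R_n(f)+\lambda\sum_k\|f_k\|_\infty\Big\},\qquad
\hat g_k\in\arg\min_g\big\{R_n(\hat f+g)+\lambda\|g\|_\infty\big\}.$$
Here each $f_k$ is convex, $g(x_k)$ is concave, and the second stage is run when $\hat f_k=0$. All components have sample mean zero and, as in XCL's theorem, are constrained to have norm at most $B$. The output $\hat S$ consists of those $k$ with $\hat f_k\ne0$ or $\hat g_k\ne0$.

XCL read $\|\cdot\|_\infty$ both as a supremum over the interval and, in their quadratic program, as a maximum over the design points. We use the first reading until Theorem 3, which covers both.

We measure the signal by
$$\gamma_+=\inf_f\{R(f)-R(f^*)\},\qquad
\gamma_-=\min_{k\in S:\,f_k^*=0}\ \sup_g\{R(f^*)-R(f^*+g)\}.$$
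The infimum is over additive convex $f$ supported on $S$, with components bounded by $B$, such that $f_k=0\neq f_k^*$ for some $k$. The supremum is over concave $g(x_k)$ with $\|g\|_\infty\le sB$. Empty infima are $+\infty$. Put
$$\tau=sB+\sigma,\qquad \delta=C_0\sqrt{\frac{\log (np)}{n}},$$
where $C_0$ is the absolute constant of Lemma 4.1.

**Theorem 2.** *Assume A1, A3 and A4. If $\lambda\ge24\tau\delta$ and $\min(\gamma_+,\gamma_-)>6\lambda sB$, then with probability at least $1-1/n$ every AC/DC solution has $\hat S=S$.*

When $B$, $\sigma$ and the signal are of constant order, this allows $s=o\big((n/\log np)^{1/4}\big)$. The corresponding bound in XCL is $s=o(n^{4/25})$.

XCL state their theorem in terms of
$$\alpha_+=\inf_{\operatorname{supp}f\subsetneq\operatorname{supp}f^*}\{R(f)-R(f^*)\},\qquad
\alpha_-=\min_{k\in S:\,g_k^*\neq0}\{R(f^*)-R(f^*+g_k^*)\},$$
where $f$ is additive convex. Their proof applies $\alpha_+$ to an estimator known only to be supported on $S$, and treats $g_k^*$ as bounded by $B$. In effect it works with $\gamma_\pm$. We nevertheless obtain their main theorem with $\alpha_\pm$ as printed. Write
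$$\tilde\sigma=\max(\sigma,B),\qquad \varepsilon_n=\tilde\sigma B^2\sqrt{s^5n^{-4/5}\log^2(np)} .$$

**Theorem 3 (XCL, Theorem 3).** *Assume A1–A4. For positive constants $c,c_1,c_2$, suppose that*
$$c_1sB\,\frac{\log(np)}{\sqrt n}\le\lambda\le c_2s\tilde\sigma\,\frac{\log(np)}{\sqrt n},\qquad
\alpha_+\ge c\,\varepsilon_n,\qquad \alpha_-^2\ge cB^2\varepsilon_n .$$
*Let $n$ be large enough that $\varepsilon_n\le1$ and $n\ge n_0$. Then, under either reading of the norm, with probability at least $1-1/n$ every AC/DC solution has $\hat S=S$.*

*The threshold $n_0$ depends only on $B,\sigma,c,c_1,c_2$ and the law of $(X_S,f_0(X))$. It depends on this law only through $K$, and in particular not on $s$, if*
$$\text{for each }k\in S,\text{ the density of }X_k\text{ given }X_{S\setminus\{k\}}\text{ lies in }[1/K,K]. \tag{2.2}$$

The condition $\varepsilon_n\le1$ is the meaning XCL give to "sufficiently large" in their Theorem 8.4. They do not say how the threshold depends on the design. Example 6.1 shows that some dependence is unavoidable with $\alpha_\pm$, although Theorem 2 has none.

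## 3. Additive Faithfulness

The following lemma is the only result of this section needed later.

**Lemma 3.1.** *If $f_k^*=0$, the following are equivalent:*

1. *$g_k^*=0$.*
2. *$\langle Y-f^*,g\rangle\le0$ for every bounded concave $g(x_k)$.*
3. *$\mathbb E[Y-f^*\mid X_k]$ is constant.*

*Proof.* Statement 2 follows from 1 by first-order optimality. Statement 2 and (2.1) together make $Y-f^*$ uncorrelated with every monomial $X_k^m$, since monomials are convex on $[0,1]$. Polynomials are dense in $L^2$ of the law of $X_k$, which gives 3. Finally, 3 gives $R(f^*+g)=R(f^*)+\|g\|^2$, and hence 1. ∎

The next proof follows XCL's idea of examining second-order behavior at a face of the cube. We add a convolution to remove their smoothness assumption, which their Remark 3.1 expected to be unnecessary.

*Proof of Theorem 1.* Write $x=(t,y)$ with $t=x_k$, and let $r(y)$ be the sum of the other components of the projection. In both cases $\mathbb E[f_0-r\mid X_k]$ is constant. This follows from Lemma 3.1 in the first case and from orthogonality in the second.

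Thus the continuous function $t\mapsto\int(f_0(t,y)-r(y))\,q(y\mid t)\,dy$ is constant. By flatness and dominated convergence, replacing $q(y\mid t)$ by $q(y\mid0)$ changes it by $o(t^2)$ as $t\downarrow0$. Therefore
$$\int\big(f_0(t,y)-f_0(0,y)\big)\,q(y\mid0)\,dy=o(t^2).$$

Let $b(y)$ be the right $t$-derivative of $f_0$ at $(0,y)$. By monotone convergence, $b$ is integrable and $\int b(y)q(y\mid0)\,dy=0$. The nonnegative remainder $f_0(t,y)-f_0(0,y)-tb(y)$ then has integral $o(t^2)$ in $y$.

Convolve in $y$ with a smooth probability density of small support. For $y$ in a slightly smaller cube, this gives a convex function $A(y)+t\beta(y)+o(t^2)$, with $A,\beta$ smooth and the error uniform in $y$. Convexity along the ray $t\mapsto(t,y+tv)$ forces
$$\tfrac12v^\top\nabla^2A(y)\,v+v^\top\nabla\beta(y)\ge0\quad\text{for all }v,$$
so $\nabla\beta=0$. Every such smoothing of $b$ is therefore constant. Hence $b$ is constant almost everywhere, and the constant is zero.

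By convexity and continuity, $f_0(t,y)\ge f_0(0,y)$ everywhere. Symmetrically, $f_0(t,y)\ge f_0(1,y)$. A convex function of $t$ that is minimized at both endpoints is constant. ∎

## 4. Analysis of Variable Screening Consistency

Call a bounded function on $[0,1]$ *unimodal* if all its sublevel sets are intervals, or all its superlevel sets are. Bounded convex and concave functions qualify. For an additive $h$, put
$$V(h)=\sum_k\operatorname{osc}h_k\le2\sum_k\|h_k\|_\infty,\qquad \operatorname{osc}u=\sup u-\inf u .$$
Let $\mathcal E$ be the event that, for all additive $f,h$ with unimodal components,
$$|\mathbb E_nh-\mathbb Eh|\le\delta V(h),\qquad
\big|\langle Y-f,h\rangle_n-\langle Y-f,h\rangle\big|\le\delta\big(\tau+V(f)\big)V(h). \tag{4.1}$$
We first show that AC/DC succeeds on $\mathcal E$, and then that $\mathcal E$ is likely.

### 4.1 Deterministic setting

Throughout this subsection A1, A3, A4 and $\mathcal E$ hold, and $\lambda\ge24\tau\delta$. If $V(f)\le2sB$, then (4.1) gives
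$$2\big|\langle Y-f,h\rangle_n-\langle Y-f,h\rangle\big|\le\tfrac14\lambda V(h). \tag{4.2}$$

**Theorem 4.1 (Controlling false positives).** *Every AC/DC solution has $\hat S\subseteq S$.*

*Proof.* Let $f$ be feasible and supported on $S$. Let $h$ have unimodal components and be supported on $S^c$. By Lemma 3.1 and A1,
$$\langle Y-f,h\rangle=\langle Y-f^*,h\rangle+\langle f^*-f,h\rangle=0 .$$
Since $R_n(f+h)\ge R_n(f)-2\langle Y-f,h\rangle_n$, inequality (4.2) yields
$$R_n(f+h)+\lambda\sum_k\|h_k\|_\infty\ \ge\ R_n(f)+\frac\lambda2\sum_k\|h_k\|_\infty .$$
So deleting a nonzero $h$ strictly lowers the objective. Apply this to the parts of $\hat f$ on $S$ and $S^c$. Then apply it to $f=\hat f$ and $h=\hat g_k$ for $k\notin S$. ∎

**Theorem 4.2 (Controlling false negatives).** *If $\min(\gamma_+,\gamma_-)>6\lambda sB$, every AC/DC solution has $S\subseteq\hat S$.*

*Proof.* **Step 1: the AC stage.** We have $R_n(f)-R_n(0)=-2\langle Y-f/2,f\rangle_n$, and likewise for $R$. By (4.2), these two differences agree to within $\lambda sB/2$ for every feasible $f$ supported on $S$. This includes $\hat f$, by Theorem 4.1.

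Put $\theta=1/(1+2\delta)$ and $f_k^\circ=\theta(f_k^*-\mathbb E_nf_k^*)$. By (4.1), $|\mathbb E_nf_k^*|\le2\delta B$, so $f^\circ$ is feasible. Its penalty is at most $\lambda sB$. Optimality of $\hat f$ therefore gives $R(\hat f)\le R(f^\circ)+2\lambda sB$. By convexity of $R$,
$$R(f^\circ)-R(f^*)\le(1-\theta)\big(R(0)-R(f^*)\big)\le2\delta s^2B^2\le\lambda sB .$$
Hence
$$R(\hat f)-R(f^*)\le3\lambda sB. \tag{4.3}$$

**Step 2: the DC stage.** Suppose $k\notin\hat S$, and let $g(x_k)$ be concave with $\|g\|_\infty\le sB$. Small positive multiples of $g-\mathbb E_ng$ are feasible, and they do not improve on $\hat g_k=0$. Thus
$$2\langle Y-\hat f,g\rangle_n\le\lambda\|g-\mathbb E_ng\|_\infty\le2\lambda sB .$$
By (4.2),
$$2\langle Y-\hat f,g\rangle\le3\lambda sB. \tag{4.4}$$

**Step 3: conclusion.** Suppose $k\in S\setminus\hat S$. If $f_k^*\ne0$, then (4.3) gives $\gamma_+\le3\lambda sB$. If $f_k^*=0$, then for every $g$ as in Step 2,
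$$R(f^*)-R(f^*+g)=2\langle Y-\hat f,g\rangle+\|\hat f-f^*\|^2-\|\hat f-f^*-g\|^2\le6\lambda sB,$$
by (4.4), (2.1) and (4.3). So $\gamma_-\le6\lambda sB$. Either case contradicts the hypothesis. ∎

### 4.2 Probabilistic setting

We use Hoeffding's inequality in the following form (Vershynin, 2018, Theorem 2.6.2 and Lemma 2.6.8). If $\mathbb E\exp(\xi^2/L^2)\le2$, then the mean of $n$ independent copies of $\xi$ satisfies
$$\mathbb P(|\mathbb E_n\xi-\mathbb E\xi|>t)\le2e^{-c_0nt^2/L^2},$$
where $c_0>0$ is absolute.

**Lemma 4.1.** *Under A3 and A4, $\mathbb P(\mathcal E)\ge1-1/n$ if $C_0$ is a sufficiently large absolute constant.*

*Proof.* Let $Z$ be one of $1$, $Y^+/\tau$ and $Y^-/\tau$. Then $0\le Z\le1+|W|/\sigma$, and $\mathbb E[Z\mid X]\le1$ because $\mathbb E|W|\le\sigma$. Consider rectangles $A=\{X_j\in I,\ X_k\in J\}$, where $I,J$ are intervals and $j=k$ is allowed. Hoeffding's inequality applies to each $Z\mathbf 1_A$ with an absolute constant $L$.

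Cut each coordinate axis into $n$ cells of probability $1/n$. At most $p^2n^4$ rectangles have sides that are unions of consecutive cells. By a union bound, with probability at least $1-1/n$, all these grid rectangles and all three choices of $Z$ satisfy
$$|(\mathbb E_n-\mathbb E)Z\mathbf 1_A|\le C\sqrt{\log(np)/n},$$
with $C$ absolute. Any rectangle lies between two grid rectangles, the inner one possibly empty, whose difference has probability at most $4/n$. Since $Z\ge0$ and $\mathbb E[Z\mid X]\le1$, the bound extends to all rectangles at a cost of $4/n$. Choose $C_0$ so that the total is at most $\delta/5$.

Let $u=\mathbf 1\{X_j\in I\}$ and $v=\mathbf 1\{X_k\in J\}$. Expanding the covariances and using $|\mathbb EY|\le\tau$, we get
$$|\mathbb E_nv-\mathbb Ev|\le\delta,\qquad
|\langle u,v\rangle_n-\langle u,v\rangle|\le\delta,\qquad
|\langle Y,v\rangle_n-\langle Y,v\rangle|\le\tau\delta .$$
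Finally, if $w$ is unimodal then, after a possible change of sign,
$$w(x)=\sup w-\int_{\inf w}^{\sup w}\mathbf 1\{w(x)\le y\}\,dy, \tag{4.5}$$
where each set $\{w\le y\}$ is an interval. Substituting (4.5) for each component and using bilinearity gives (4.1). ∎

Theorems 4.1 and 4.2, together with Lemma 4.1, prove Theorem 2.

## 5. Discussion

The proof separates the roles of the assumptions. Convexity of $f_0$ and boundary flatness ensure that $S$ contains the relevant variables, and play no part in recovering $S$ from data. Convexity of the fitted components supplies the projection inequality (2.1) and the representation (4.5). Independence is used once, to make $\langle f^*-f,h\rangle$ vanish in Theorem 4.1, so that is the step at which A1 might be weakened. We do not claim that the resulting rate is optimal.

## References

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* **96**, 1348–1360.

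Fang, Z. and Meinshausen, N. (2012). LASSO isotone for high-dimensional additive isotonic regression. *J. Comput. Graph. Statist.* **21**, 72–91.

Greenshtein, E. and Ritov, Y. (2004). Persistence in high-dimensional linear predictor selection and the virtue of overparametrization. *Bernoulli* **10**, 971–988.

Hoeffding, W. (1940). Masstabinvariante Korrelationstheorie. *Schr. Math. Inst. Univ. Berlin* **5**, 181–233.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* **44**, 2756–2779.

Petersen, A., Witten, D. and Simon, N. (2016). Fused lasso additive model. *J. Comput. Graph. Statist.* **25**, 1005–1025.

Ravikumar, P., Lafferty, J., Liu, H. and Wasserman, L. (2009). Sparse additive models. *J. R. Stat. Soc. B* **71**, 1009–1030.

Serfling, R. J. (1974). Probability inequalities for the sum in sampling without replacement. *Ann. Statist.* **2**, 39–48.

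Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* **55**, 2183–2202.

Xu, M., Chen, M. and Lafferty, J. (2016). Faithful variable screening for high-dimensional convex regression. *Ann. Statist.* **44**, 2624–2660. arXiv:1411.1805.

## 6. Supplement: Proofs of Technical Results

This section passes from Theorem 2 to Theorem 3. It addresses two points left implicit in XCL: the two readings of the norm, and the relation between $\alpha_\pm$ and $\gamma_\pm$.

We use one further consequence of (4.5). If $w$ is unimodal and $T:[0,1]\to[0,1]$ moves no point by more than $\eta$, then
$$\mathbb E|w(TX_k)-w(X_k)|\le2\operatorname{osc}(w)\,\sup_t\mathbb P(|X_k-t|\le\eta). \tag{6.1}$$
Indeed, $T$ changes the indicator of an interval only within $\eta$ of its endpoints. We also use the elementary bound $|\langle U,U'\rangle|\le\operatorname{osc}(U)\,\mathbb E|U'|$.

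### 6.1 The quadratic program

Let $\eta_k$ be the largest $\eta\le1$ for which $[0,\eta)$ or $(1-\eta,1]$ has probability at most $\delta$ under the law of $X_k$. Put
$$\omega=\max_{k\in S}\,\sup_t\mathbb P(|X_k-t|\le\eta_k).$$
For a fixed law, $\omega\to0$ as $\delta\to0$, because the marginal densities are positive. Under (2.2) they lie in $[1/K,K]$, so $\omega\le2K^2\delta$.

**Lemma 6.1.** *If norms are maxima over the design points, Theorem 2 holds with $6\lambda sB$ replaced by $6\lambda sB+48s^2B^2\omega$.*

*Proof.* Interpolate the fitted values linearly, and extend them as constants beyond the extreme design points. The resulting components are unimodal, and their suprema equal their design norms. The competitors used in Section 4.1 remain feasible, with no larger penalties. So Theorem 4.1, (4.3) and (4.4) hold unchanged. Only Step 3 needs convexity on all of $[0,1]$.

For $k\in S$, let $[a,b]$ be the range of the design in coordinate $k$, and set
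$$\tilde f_k(x)=\hat f_k\big(a+(b-a)x\big).$$
Then $\tilde f$ is additive convex, has the same support as $\hat f$, and has components bounded by $B$. On $\mathcal E$, an interval containing no design point has probability at most $\delta$. Hence $\max(a,1-b)\le\eta_k$, and (6.1) gives $\mathbb E|\tilde f-\hat f|\le4sB\omega$. Consequently, for $\|g\|_\infty\le sB$,
$$R(\tilde f)-R(\hat f)=\langle2f_0-\hat f-\tilde f,\ \hat f-\tilde f\rangle\le32s^2B^2\omega,\qquad
2\langle g,\hat f-\tilde f\rangle\le16s^2B^2\omega .$$
Now apply Step 3 to $\tilde f$. ∎

### 6.2 Comparison of signal levels

**Lemma 6.2.** *Under A3 and A4, $\gamma_+$ and $\gamma_-$ are positive. If also (2.2) holds, then $\gamma_\pm\ge\alpha_\pm/C$, where $C$ depends only on $K$.*

*Proof.* **Positivity.** Lemma 3.1 gives $\gamma_->0$. Suppose $\gamma_+=0$. Uniformly bounded convex functions have a subsequence converging pointwise on $(0,1)$. By (2.1) and dominated convergence, we obtain an additive $f$ with $\|f-f^*\|=0$ and $f_k=0\ne f_k^*$ for some $k$. Since the density is positive, $f_k^*$ is then constant, hence zero, a contradiction.

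**The convex stage.** Let $f$ and $k$ be as in the definition of $\gamma_+$. By (2.1) and (2.2),
$$R(f)-R(f^*)\ge\|f-f^*\|^2\ge\mathbb E\operatorname{Var}\big(f_k^*\mid X_{S\setminus\{k\}}\big)\ge K^{-2}\|f_k^*\|^2 .$$
Rescaling $f_k^*$ preserves convexity, so $\langle Y-f^*,f_k^*\rangle=0$. Thus $\|f_k^*\|^2=R(f^*-f_k^*)-R(f^*)\ge\alpha_+$.

**The concave stage.** Below, $C$ denotes constants depending only on $K$. Fix $k\in S$ with $f_k^*=0$, and put $g=g_k^*$ and $a=\|g\|$. Since $g$ is a projection onto a cone,
$$\langle Y-f^*,g\rangle=a^2\ge\alpha_-,\qquad a\le\|f_0-f^*\|\le sB .$$
For $0<\eta\le1/4$ and $x\in[\eta,1-\eta]$, concavity and Cauchy–Schwarz give
$$-\frac{Ca}{\sqrt\eta}\le\frac1{2\eta}\int_{x-\eta}^{x+\eta}g\ \le\ g(x)\ \le\ \int_0^1\Big[2g\Big(\frac{x+y}2\Big)-g(y)\Big]dy\le Ca .$$
The concave function $u(x)=g(\eta+(1-2\eta)x)$ therefore has $\|u\|_\infty\le Ca/\sqrt\eta$. A change of variables gives $\|u\|\le Ca$.

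Let $\bar g$ equal $g$ on $[\eta,1-\eta]$ and be extended by constants. Then $\mathbb E|u-\bar g|\le Ca\sqrt\eta$ by (6.1), and $\mathbb E|\bar g-g|\le Ca\sqrt\eta$ by Cauchy–Schwarz on the two end intervals. Hence
$$\langle Y-f^*,u\rangle\ge a^2-CsBa\sqrt\eta .$$
Take $\sqrt\eta$ to be a small multiple of $a/(sB)$, depending only on $K$. Then $\langle Y-f^*,u\rangle\ge a^2/2$ and $\|u\|_\infty\le CsB$. For a small $t>0$ depending only on $K$, the function $tu$ is admissible in $\gamma_-$, and it lowers the risk by at least $ta^2-Ct^2a^2\ge ta^2/2$. ∎

### 6.3 Proof of Theorem 3

The lower bound on $\lambda$ gives $\lambda\ge24\tau\delta$ once $\sqrt{\log n}\ge24C_0(B+\sigma)/(c_1B)$. The upper bound gives
$$\lambda sB\le(c_2/B)\,n^{-1/10}\varepsilon_n. \tag{6.2}$$
By Theorem 2 and Lemma 6.1, it suffices to check that
$$\min(\gamma_+,\gamma_-)>6\lambda sB+48s^2B^2\omega. \tag{6.3}$$

For a fixed law, the left side is a positive constant by Lemma 6.2. Since $\varepsilon_n\le1$, (6.2) shows that $\lambda$, and hence $\delta$ and $\omega$, tend to zero uniformly in $p$. So (6.3) holds for large $n$.

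Under (2.2), the right side is at most $(6+4K^2)\lambda sB$. By Lemma 6.2 and $\varepsilon_n\le1$, the left side is at least $\min(c,B\sqrt c)\,\varepsilon_n/C$. By (6.2), condition (6.3) holds beyond a threshold depending only on $K,B,c,c_2$. ∎

### 6.4 Dependence of the threshold on the design

**Example 6.1.** Work on $[-1,1]^3$ and put $\eta^2=(\log n)/n$. Let $X_1$ have the density $q$ of the mixture
$$(1-\eta^2)\,\mathrm{Unif}[-\eta,\eta]+\eta^2\,\mathrm{Unif}[-1,1].$$
Put $h(x)=\mathbf 1\{|x|\le\eta/2\}-\mathbb P(|X_1|\le\eta/2)$, and give $X$ the positive density $q(x_1)(1+h(x_1)x_2x_3)/4$. The coordinates are pairwise independent. Take $Y=(X_2+X_3)^2$, $B=2$ and $\sigma=1$.

The residual of $f=x_2^2+x_3^2-2/3$ is $2X_2X_3$ up to a constant. Its conditional means given $X_1,X_2,X_3$ are $2h(X_1)/9$, $0$ and $0$. The function $h$ is nonincreasing in $|x|$, while the even part of a convex function is nondecreasing in $|x|$. So the residual has nonpositive covariance with every convex function of $X_1$. It follows that $f^*=f$ and $\alpha_+\ge\operatorname{Var}(X_2^2)=4/45$.

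The concave function $-|X_1|$ has variance at most $\eta^2$, and its covariance with the residual is $\eta/36+O(\eta^2)$. Hence $\alpha_-$ is also bounded away from zero, and $S=\{1,2,3\}$. Thus A1–A4 and the signal conditions of Theorem 3 hold for all large $n$.

With probability tending to one, the first coordinate of the design meets both $[-1,-1/2]$ and $[1/2,1]$. Then, under either reading of the norm, a convex or concave $u(x_1)$ satisfies $|u(x)-u(0)|\le8|x|\,\|u\|_\infty$ at the design points. So $\|u\|_n\le O_P(\eta)\|u\|_\infty$, uniformly in $u$. Since $|Y-\hat f_2-\hat f_3|\le8$ at the design points and $\eta=o(\lambda)$, deleting a nonzero first component lowers the objective in either stage. Therefore $\mathbb P(1\in\hat S)\to0$, and no threshold $n_0$ in Theorem 3 can serve all laws satisfying A1–A4.
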